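# The grazing collision limit of the Bose–Einstein Kac equation without mollification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allemand and Toscani proved a grazing collision limit for a mollified version of the Kac equation for bosons, along subsequences and on bounded time intervals. Existence of solutions to the true equation was left open. We prove the limit for the true equation, for data of any size in a weighted $H^1$ space and for arbitrary grazing kernels. The convergence is strong and uniform in time, and for smoother data we obtain the optimal rate. The solutions are unique and relax exponentially to the Bose–Einstein distribution, uniformly in the kernel. For power-law kernels of order $\nu\in(1,2)$ we also prove global well-posedness and a uniform $L^\infty$ bound, with no smallness assumption on the data or on the grazing parameter.

## 1. Introduction

Put $v'=v\cos\theta-v_*\sin\theta$ and $v'_*=v\sin\theta+v_*\cos\theta$, and write $f'=f(v')$, $f_*=f(v_*)$, and so on. Primes never denote derivatives; the derivative of a function of one variable is written $\partial$. Define
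$$\mathcal C_\theta(f)=\int_{\mathbb R}\big[f'f'_*(1+f)(1+f_*)-ff_*(1+f')(1+f'_*)\big]dv_*=\int_{\mathbb R}(GF'-FG')\,dv_*,$$
where $F=ff_*$ and $G=1+f+f_*$. The Bose–Einstein Kac equation is
$$\partial_tf=\int_{-\pi/2}^{\pi/2}\beta(\theta)\,\mathcal C_\theta(f)\,d\theta,\tag{1}$$
with $\beta\ge0$ even and $\int_0^{\pi/2}\theta^2\beta\,d\theta=1$. The quantum parameter $\delta>0$ of [3] has been set to $1$ by rescaling $f$ and $t$. The expected grazing limit is
$$\partial_tf=A(f)\,\partial^2f+m\,\partial\big(vf(1+f)\big),\qquad m=\int f,\quad A(f)=\int v^2f(1+f).\tag{2}$$

### Previous results

Allemand and Toscani [3] replace the factors $1+f$ in (1) by $1+f*\psi$, with $\psi$ a fixed mollifier. They take $\beta\sim|\theta|^{-1-\nu}$, $1<\nu<2$, and integrable data with four moments. They show that a subsequence of solutions converges, in Fourier variables and on bounded time intervals, to a solution of a mollified form of (2). The mollification destroys the $H$-theorem and the Bose–Einstein equilibria. For (1) itself they state that existence is unknown. Their limit for (1) is formal, assumes bounded solutions and $\nu<\sqrt5-1$, and they single out boundedness as the missing step.

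Alexandre, Liao and Lin [2] prove exponential relaxation for smooth solutions of (2), provided $\|f_0\|_2^2<m/2$ and $m^3/\int v^2f_0$ is small. They leave existence open.

For the classical Kac equation, the grazing limit is due to Toscani [12]. Fournier and Godinho [6] obtained the uniform-in-time rate $(\int\theta^4\beta)^{1/2}$ in Wasserstein distance.

In three dimensions, a uniform-in-time grazing limit is known near Maxwellians for classical statistics [5]. For quantum statistics there are semiclassical limits [9], a derivation of the quantum Landau operator [8], and a near-equilibrium theory for an analogue of (2) [4]. I know of no earlier proof of the grazing limit for (1), or of global existence for (1) without cutoff.

### Results

Set $q_\theta=\theta^{-2}(\mathcal C_\theta+\mathcal C_{-\theta})$. For $f$ in the Schwartz space $\mathcal S$, the map $\theta\mapsto\mathcal C_\theta(f)\in\mathcal S$ is smooth and vanishes at $0$. Hence $(\theta,f)\mapsto q_\theta(f)$ extends continuously to $[0,\pi/2]\times\mathcal S$. With $D=v\partial_{v_*}-v_*\partial_v$,
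$$q_0(f)=\int D(G\,DF-F\,DG)\,dv_*,\qquad G\,DF-F\,DG=vf(1+f)(\partial f)_*-v_*f_*(1+f_*)\partial f .$$
Thus $q_0(f)$ is the right side of (2).

A *kernel* is any probability measure $\sigma$ on $[0,\pi/2]$. We study
$$\partial_tf=Q_\sigma(f):=\int q_\theta(f)\,d\sigma(\theta),\qquad\text{and set}\quad\kappa=\kappa(\sigma)=\int\theta^2d\sigma.\tag{3}$$
Equation (1) is the case $d\sigma=\theta^2\beta\,d\theta$, for which $\kappa=\int_0^{\pi/2}\theta^4\beta$. Equation (2) is the case of the Dirac mass at $0$.

Let $H^n_k$ be the Hilbert space with norm
$$\|g\|_{n,k}^2=\sum_{i\le k,\ j\le n}\|v^i\partial^jg\|_2^2$$
and inner product $(\cdot,\cdot)_{n,k}$. Write $L^2_k=H^0_k$, $|g|_k=\|g\|_{0,k}$ and $\langle v\rangle=(1+v^2)^{1/2}$.

A *solution* on $I=[0,T)$ is a nonnegative $f\in L^\infty_{\rm loc}(I;H^1_4)\cap C(I;L^2_4)$ satisfying (3) in distributions. Proposition 7 shows that this makes sense. A solution is *smooth* if it lies in $C^1(I;\mathcal S)$. The energy is $m_2=\int v^2f$, and the entropy is
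$$S(f)=\int\Phi(f),\qquad\Phi(z)=(1+z)\log(1+z)-z\log z.$$

**Theorem 1.** *Let $0\le f_0\in H^1_4$, $f_0\ne0$. Let $\mu=(e^{a+bv^2}-1)^{-1}$, with $a,b>0$, have the same mass and energy as $f_0$. There are $\kappa_0,\gamma,C>0$, depending only on $f_0$, with the following properties.*

*(a) For every kernel with $\kappa\le\kappa_0$, equation (3) has a unique global solution $f_\sigma$ with datum $f_0$. It conserves mass and energy, and*
$$\|f_\sigma(t)\|_{1,4}\le C,\qquad|f_\sigma(t)-\mu|_4\le Ce^{-\gamma t}.$$
*This includes equation (2), whose solution we call $f_{\rm FP}$.*

*(b) As $\kappa(\sigma)\to0$,*
$$\sup_{t\ge0}\Big(|f_\sigma-f_{\rm FP}|_4+\|\langle v\rangle^4(f_\sigma-f_{\rm FP})\|_\infty\Big)\to0.$$

*(c) If $f_0\in H^5_9$, then $\sup_{t\ge0}|f_\sigma-f_{\rm FP}|_4\le C\kappa$.*

*(d) This rate is optimal. For some $f_0\in\mathcal S$, we have $\sup_{t\ge 0}|f_\sigma-f_{\rm FP}|_4\ge\kappa/C$ for every kernel with $\kappa\le\kappa_0$.*

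Theorem 1 needs no regularity or lower bound on the kernel. It covers all the grazing families of [3]. (There $\int_0^{\pi/2}\theta^2\beta_\varepsilon$ only tends to $1$. The resulting rescaling of time does not affect (b), because $f_{\rm FP}$ is continuous and converges as $t\to\infty$.) Part (a) also settles the existence question of [2] and removes the smallness conditions imposed there.

The second theorem concerns a fixed kernel. Assume that, for some $\nu\in(1,2)$ and $C_0>0$:

**(P)** $\beta\le C_0|\theta|^{-1-\nu}$ everywhere. On a punctured neighbourhood of $0$, $\beta$ is $C^1$, $\beta\ge C_0^{-1}|\theta|^{-1-\nu}$ and $|\partial\beta|\le C_0|\theta|^{-2-\nu}$.

Every member of the explicit family of kernels in [3] satisfies (P).

**Theorem 2.** *Under (P), equation (1) has a unique global solution for every nonzero $0\le f_0\in H^1_4$, and*
$$\|f(t)\|_\infty\le C+\min\{\|f_0\|_\infty,\,Ct^{-1/\nu}\}.$$
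*Here $C$ depends only on $\beta$, $m$, $m_2$ and a positive lower bound for $S(f_0)$.*

We assume one derivative of the datum, whereas the mollified model is treated in [3] for $L^1$ data. The constants $\kappa_0,\gamma,C$ in Theorem 1 come from a compactness argument and are not explicit.

**Method.** Section 2 proves energy estimates for each single angle, with constants independent of the angle. The quadratic term is handled by Bobylev's Fourier formula and the coercivity argument of [1]. Uniformity in time comes from a compactness argument in the spirit of [10] and a Liouville theorem, in which we pass from polynomial to Gaussian weights by Duhamel's formula as in [7].

Theorem 2 uses a maximum principle, following Silvestre [11]. For bosons the jump kernel at a maximum has a negative part proportional to $\|f\|_\infty$. The new point is that a tall peak strengthens its own diffusion through the factor $f_*f'_*$. When $\nu>1$, this effect and the classical diffusion together dominate the negative part.

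## 2. Estimates uniform in the angle

In this section $c=\cos\theta$ and $s=\sin\theta$, and no constant depends on $\theta$. Put $\mathfrak m(f)=\int(1+v^2)|f|$, so that $\mathfrak m(f)\lesssim|f|_3$. We use the standard inequalities
$$\|\langle v\rangle^kg\|_\infty^2\lesssim|g|_k\|g\|_{1,k},\qquad\|gu\|_{n,k}\lesssim\|g\|_{n,k}\|u\|_\infty+\|\langle v\rangle^kg\|_\infty\|u\|_{H^n}.\tag{4}$$
The last term is not needed when $n=0$.

The function $g_{ij}=\partial^i(\xi^j\hat g)$ is the Fourier transform of $v^i\partial^jg$, up to a factor of modulus one. Leibniz' rule gives
$$\partial_\xi^i\big[\xi^j\phi(a\xi)\hat g(b\xi)\big]=\sum_{l\le i}\binom il a^lb^{i-l-j}(\partial^l\phi)(a\xi)\,g_{i-l,j}(b\xi).\tag{5}$$

Let $\omega_\theta(\xi)^2=1+\min(\xi^2,\theta^{-2})$. The dissipation norms are
$$[g]_{n,k}^2=\frac1{2\pi}\sum_{i\le k,\ j\le n}\|\omega_\theta g_{ij}\|_2^2,\qquad[g]_{n,k;\sigma}^2=\int[g]_{n,k}^2\,d\sigma(\theta).$$
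They satisfy $\|g\|_{n,k}\le[g]_{n,k}\lesssim\|g\|_{n+1,k}$. To track lower-order norms, put
$$\ell_{0,k}=\|f\|_\infty+|f|_{k-1},\quad\Pi_0=1;\qquad\ell_{n,k}=\|f\|_\infty+\|f\|_{n-1,k},\quad\Pi_n=1+\|f\|_{1,1}\quad(n\ge1).$$

### 2.1. Bounds without cancellation

**Lemma 3.** *Let $k\ge2$ and $|\theta|\le\pi/2$. Then $\mathcal C_\theta$ is a continuous polynomial map on $H^n_k$ for $n\ge1$. Its multilinear parts are bounded into $L^2_k$ when any one argument is in $L^2_k$ and the others are in $H^1_k$. For all $n\ge0$,*
$$\|\mathcal C_\theta(f)\|_{n,k}\le C(\ell_{n,k})\,\Pi_n\|f\|_{n,k}.$$

*Proof.* We have $\mathcal C_\theta(f)=P+fP+R-f\int f-fI_1-fI_2$, where $g=h=u=f$ in
$$P=\int g'h'_*\,dv_*,\quad I_1=\int g'h_*\,dv_*,\quad I_2=\int g'_*h_*\,dv_*,\quad R=\int g'h'_*u_*\,dv_*.$$
Changing $\theta$ by $\pm\pi/2$ exchanges $v'$ and $v'_*$ up to sign. So it suffices to bound these four operators for $|\theta|\le\pi/4$.

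Taking the argument of $h$ as the integration variable gives
$$\|P\|_X+\|I_1\|_X\lesssim\|g\|_X\|h\|_1\quad(X=H^n\text{ or }L^\infty),\qquad\|\partial^jI_2\|_\infty\lesssim\|\partial^jg\|_2\|h\|_2.$$
Cauchy–Schwarz and $|v|\le|v'|+|v'_*|$ give $|R|_k\lesssim(|g|_k|h|_0+|g|_0|h|_k)|u|_0$. Derivatives of $R$ fall on $g$ and $h$.

Finally, $\hat P=\hat h(s\xi)\hat g(c\xi)$. In (5), estimate the factor containing $h$ in $L^\infty$ if $l=0$ and in $L^2$ if $l\ge1$. This gives
$$\|P\|_{n,k}\lesssim\|g\|_{n,k}|h|_1+\|g\|_{n,k-1}|h|_k.$$
These bounds and (4) prove the lemma. ∎

### 2.2. Small angles

Let $0<\theta\le\pi/4$, and let $\sum_\pm$ denote the sum over the angles $\pm\theta$. Then
$$q_\theta(f)=L_ff+E_{f,f}f+fK_ff,$$
where
$$L_fg=\theta^{-2}\sum_\pm\int(f'_*g'-f_*g)\,dv_*,\qquad K_fg=\theta^{-2}\sum_\pm\int(f'_*-f_*)g'\,dv_*,$$
$$E_{f,h}g=\theta^{-2}\sum_\pm\int\tfrac12(f_*h'_*+h_*f'_*)(g'-g)\,dv_*.$$
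With $\phi(\eta)=\int f\cos(\eta v)\,dv$, a change of variables gives
$$\widehat{L_fg}=\frac2{\theta^2}\big[\phi(s\xi)\hat g(c\xi)-\phi(0)\hat g(\xi)\big],\qquad\widehat{K_fg}=\frac2{\theta^2}\Big[\phi(s\xi)\hat g(c\xi)-\frac1c\,\phi\Big(\frac{s\xi}c\Big)\hat g\Big(\frac\xi c\Big)\Big].$$
Since $\phi$ is even, for $a\in\{s,s/c\}$ and $l=1,2$ we have
$$\theta^{-2}|a^l(\partial^l\phi)(a\xi)|\lesssim\mathfrak m(f)\,\omega_\theta(\xi),\qquad\theta^{-2}|\phi(s\xi)-\phi(0)|\lesssim\mathfrak m(f)\,\omega_\theta(\xi)^2.\tag{6}$$

**Lemma 4.** *Let $k\ge2$.*

*(a) If $f\ge0$ has mass $m>0$, then*
$$(L_fg,g)_{n,k}\le-\lambda[g]_{n,k}^2+C\|g\|_{n,k}^2+C|f|_k\|g\|_{n,k-2}\|g\|_{n,k}.$$
*For $n=0$ the middle term may be replaced by $C|g|_{k-1}^2$. The constants $\lambda,C>0$ depend only on $n,k$ and upper bounds for $1/m$, $\mathfrak m(f)$ and $\|f\|_\infty$.*

*(b) For $f$ of any sign,*
$$|(L_fg,u)_{0,k}|\lesssim(|f|_3+\theta^{1/2}|f|_k)[g]_{0,k}[u]_{0,k}+\Big|\int f\Big|\,\|g\|_{1,k+1}|u|_k.$$

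*Proof.* Apply (5). For $l=1,2$ use (6). For $l\ge3$ use $\|(\partial^l\phi)(s\,\cdot)\|_2\lesssim\theta^{-1/2}|f|_k$ and $\|g_{i-l,j}\|_\infty\lesssim\|g\|_{n,k-2}$. The terms with $l\ge1$ therefore contribute to $(L_fg,u)_{n,k}$ at most
$$C\mathfrak m(f)\|g\|_{n,k-1}[u]_{n,k}+C\theta^{1/2}|f|_k\|g\|_{n,k-2}\|u\|_{n,k}.\tag{7}$$

Let $Y=g_{ij}$. For (a), the inequality $2|z_1z_2|\le|z_1|^2+|z_2|^2$ and the bound $|\phi|\le m$ give
$$2\operatorname{Re}\int\big[c^{i-j}\phi(s\xi)Y(c\xi)-mY(\xi)\big]\overline{Y(\xi)}\,d\xi\le-\int(m-|\phi(s\xi)|)|Y|^2+m(c^{2i-2j-1}-1)\|Y\|_2^2.$$
The last coefficient is $O(\theta^2)$. It is at most $-m\theta^2/4$ if $j=0$ and $i\ge1$.

Next, $m-|\hat f(\eta)|\gtrsim\min(1,\eta^2)$, as in [1]. Indeed, the left side equals $\int f(1-\cos(\eta v+\alpha))$ for some $\alpha$. Half of the mass lies in a fixed bounded interval. The part of that interval where $1-\cos(\eta v+\alpha)<\epsilon^2\min(1,\eta^2)$ has measure $O(\epsilon)$, so it carries mass at most $m/4$ for small $\epsilon$. Together with (7) and Young's inequality, this proves (a).

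For (b), write the term $l=0$ as
$$2\theta^{-2}\big\{c^i(\phi(s\xi)-\phi(0))Y(c\xi)+\phi(0)(c^iY(c\xi)-Y(\xi))\big\}.$$
Use (6) and $\|c^iY(c\,\cdot)-Y\|_2\lesssim\theta^2(\|Y\|_2+\|\xi\partial Y\|_2)$. ∎

**Lemma 5.** *For $k\le2$ and $n\ge0$:*

*(a) $\|K_fg\|_{n,k}\lesssim\|f\|_{1,3}[g]_{n,k+1}$.*

*(b) $|K_fg|_0\lesssim|f|_3\|g\|_{1,1}$.*

*(c) Under (P), $\big\|\int_0^{\pi/4}K_fg\,d\sigma\big\|_{n,k}\lesssim(\mathfrak m(f)+|f|_1)[g]_{n,k+1;\sigma}$.*

*Proof.* Apply (5). By (6), the terms $l=1,2$ have $L^2$ norm $\lesssim\mathfrak m(f)[g]_{n,k}$. The same bound holds for the error made by replacing the powers of $c$ in front of the terms $l=0$ by $1$. With $Y=g_{ij}$, what remains is $2\theta^{-2}$ times
$$\phi(s\xi)\big(Y(c\xi)-Y(\xi)\big)-\phi(s\xi/c)\big(Y(\xi/c)-Y(\xi)\big)+\big(\phi(s\xi)-\phi(s\xi/c)\big)Y(\xi).$$
This remainder is pointwise $\lesssim b_\theta(|Y|+Y^\sharp)$, where
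$$b_\theta(\xi)=|\xi|\big(|\phi(s\xi)|+|\phi(s\xi/c)|\big)+\theta^{-2}|\phi(s\xi)-\phi(s\xi/c)|.$$
Here $Y^\sharp(\xi)$ is the supremum of the averages of $|\partial Y|$ over intervals that contain $\xi$ and lie between $\xi/2$ and $2\xi$. By the Hardy–Littlewood theorem, $\|\omega Y^\sharp\|_2\lesssim\|\omega g_{i+1,j}\|_2$ for each of the weights $\omega=\omega_\theta$, $\langle\xi\rangle$, $\langle\xi\rangle^{\nu/2}$. It remains to bound $b_\theta$.

Since $|\phi|+|\eta\phi|+|\eta\,\partial\phi|\lesssim\|f\|_{1,3}$, we have $b_\theta\lesssim\|f\|_{1,3}\,\omega_\theta$. This gives (a). Also $b_\theta\lesssim\mathfrak m(f)|\xi|$, which gives (b).

Under (P), $\int\omega_\theta^2\,d\sigma\asymp\langle\xi\rangle^\nu$. So for (c) it suffices to show that $\int_0^{\pi/4}b_\theta\,\theta^{1-\nu}d\theta\lesssim|f|_1\xi^{\nu/2}$ for $\xi\ge2$. Split at $\theta=1/\xi$ and use Cauchy–Schwarz. The first part of $b_\theta$ contributes at most
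$$C\|f\|_1\xi^{\nu-1}+C\xi^{1/2}\|f\|_2\Big(\int_{1/\xi}^1\theta^{2-2\nu}d\theta\Big)^{1/2}\lesssim|f|_1\xi^{\nu/2},$$
because $\theta^{2-2\nu}\le\xi^{\nu-1}\theta^{1-\nu}$ on the last interval. For the second part, note that $\theta^{-1-\nu}$ has integral $O(a^{2-\nu})$ over $\{\theta\le\pi/4:\sin\theta\le a\le\tan\theta\}$. By Fubini, this part contributes at most $C\int_0^\xi|\partial\phi|\lesssim\xi^{1/2}|f|_1$. ∎

For $E$ we use the midpoints $x=(v+v')/2$ and $y=(v_*+v'_*)/2$. With $\tau=\tan(\theta/2)$,
$$v=x+\tau y,\qquad v'=x-\tau y,\qquad v_*=y-\tau x,\qquad v'_*=y+\tau x.\tag{8}$$
Here $|\tau|<1/2$ and $dv\,dv_*=(1+\tau^2)\,dx\,dy$. For $|\rho|\le1$ put $v_\rho=x+\rho\tau y$. Then
$$|g'-g|\le|\tau y|\int_{-1}^1|\partial g(v_\rho)|\,d\rho.\tag{9}$$
Both $(v_\rho,v_*)$ and $(v_\rho,v'_*)$ are coordinates with Jacobian comparable to $1$. Cauchy–Schwarz therefore gives
$$\iint|g_1(v_{\rho_1})g_2(v_{\rho_2})g_3(v_*)g_4(v'_*)|\,dx\,dy\lesssim\prod_{i=1}^4\|g_i\|_2.\tag{10}$$
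For $0\le j\le k$ we also have
$$\langle y\rangle^j(\langle v\rangle+\langle v'\rangle)^k\lesssim\langle v_*\rangle^j\langle v'_*\rangle^k\langle v_\rho\rangle^k,\tag{11}$$
and the same with $v_*$ and $v'_*$ exchanged. Indeed, if $|x|\ge|y|$, all $\langle v_\rho\rangle$ are comparable and $\langle y\rangle\le\langle v_*\rangle\langle v'_*\rangle$. If $|x|\le|y|$, then $\langle v\rangle+\langle v'\rangle\lesssim\langle y\rangle\asymp\langle v_*\rangle\asymp\langle v'_*\rangle$.

**Lemma 6.** *Let $k\ge2$.*

*(a) If $f\ge0$, then $(E_{f,f}g,g)_{0,k}\le C|f|_k^2|g|_{k-1}^2$.*

*(b) If $k\ge3$, then $|(E_{f,h}g,u)_{0,k}|\lesssim|f|_3\|h\|_{1,k}\|g\|_{1,k}[u]_{0,k}$.*

*(c) For $1\le j\le n$, $\ |\partial^jE_{f,f}f-E_{f,f}\partial^jf|_k\le C(\ell_{n,k})\Pi_n\|f\|_{n,k}$.*

*Proof.* Let $w=v^i$ with $i\le k$. Exchanging primed and unprimed variables gives
$$\int w^2u\,E_{f,h}g=-\frac1{4\theta^2}\sum_\pm\iint(f_*h'_*+h_*f'_*)(g'-g)(w'^2u'-w^2u).$$
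Also $|w'-w|\lesssim|\tau y|(\langle v\rangle+\langle v'\rangle)^{k-1}$.

(a) We have
$$(g'-g)(w'^2g'-w^2g)=(w'g'-wg)^2-(w'-w)^2gg'.$$
The first term has a favourable sign. Two applications of (11), with exponents $1$ and $k-1$, give
$$(w'-w)^2\lesssim\theta^2\langle v_*\rangle^k\langle v'_*\rangle^k\langle v\rangle^{k-1}\langle v'\rangle^{k-1}.$$
Now apply (10).

(b) With $U=wu$, write $w'^2u'-w^2u=w'(U'-U)+(w'-w)U$. The second term is handled by (9), (11) with $j=2$, and (10). For the first, use Cauchy–Schwarz with the two bounds
$$\iint\langle y\rangle^{-4}|U(x-\tau y)-U(x+\tau y)|^2dx\,dy\lesssim\theta^2[u]_{0,k}^2,$$
$$\|\langle y\rangle^2w'f_*h'_*(g'-g)\|_{L^2(\mathbb R^2)}\lesssim\theta\,|f|_3\|\langle v\rangle^kh\|_\infty|\partial g|_k.$$
The first follows from Plancherel in $x$. The second follows from (9) and (11) with $j=3$. The term with $h_*f'_*$ is symmetric.

(c) Differentiate under the $v_*$-integral using $\partial_v-\tau\partial_{v_*}=\partial_x$. The commutator is a linear combination of terms
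$$\theta^{-2}\tau^{j_1+j_2}\int(\partial^{j_1}f)_*(\partial^{j_2}f)'_*\big((\partial^{j_3}f)'-\partial^{j_3}f\big)\,dv_*,\qquad j_1+j_2+j_3=j,\quad j_1+j_2\ge1.$$
By symmetry assume $j_1\ge j_2$. By (9)–(11) and duality, the $L^2_k$ norm of this term is $\lesssim|\partial^{j_1}f|_1|\partial^{j_2}f|_k|\partial^{j_3+1}f|_k$. We always have $j_2\le n-1$, and either $j_3+1\le n-1$ or $j_1=1$. ∎

### 2.3. The full operator

Set $K_f=0$ for $\theta>\pi/4$. For such angles $[g]_{n,k}\asymp\|g\|_{n,k}$. Lemmas 3, 4(a) and 6(a),(c) give, for $0\le f\in\mathcal S$, $k\ge2$ and $0<\theta\le\pi/2$,
$$(q_\theta(f)-fK_ff,\,f)_{n,k}+\lambda[f]_{n,k}^2\le C\,\Pi_n\|f\|_{n,k}^2.\tag{12}$$
Here $\lambda$ and $C$ depend only on $n,k$ and upper bounds for $1/m$, $\mathfrak m(f)$ and $\ell_{n,k}$.

**Proposition 7.** *The following hold uniformly in the kernel $\sigma$.*

*(a) $Q_\sigma$ extends to a map $H^1_4\to(H^1_3)^*$ that is Lipschitz on bounded sets. The duality is $(\cdot,\cdot)_{0,3}$.*

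*(b) For $0\le f\in\mathcal S$, $n\ge0$ and $k\ge2$,*
$$(Q_\sigma(f),f)_{n,k}+\lambda[f]_{n,k;\sigma}^2\le C(1+[f]_{1,4;\sigma})\|f\|_{n,k}^2.$$
*The constants depend only on $n,k$ and upper bounds for $1/m$, $\|f\|_{1,4}$ and $\ell_{n,k}$.*

*(c) Let $f,h\ge0$ have the same mass $m>0$ and $H^1_4$ norms at most $R$. Let $k=3$, or let $k=4$ and $f,h\in\mathcal S$. Then $g=f-h$ satisfies*
$$(Q_\sigma(f)-Q_\sigma(h),g)_{0,k}+\lambda[g]_{0,k;\sigma}^2\le C(1+[h]_{1,3;\sigma})|g|_3^2+C\sqrt\kappa\,|g|_k^2,$$
*with $\lambda,C$ depending only on $m$ and $R$.*

*Proof.* It suffices to treat a single angle $\theta>0$, with $\theta$ in place of $\sqrt\kappa$. The angle $0$ follows by letting $\theta\downarrow0$, using the uniform bound in (a) and the density of $\mathcal S$. One then integrates in $\sigma$. For $\theta>\pi/4$ all three claims follow from Lemma 3, so let $\theta\le\pi/4$.

Part (a) follows from Lemmas 4(b), 5(b) and 6(b).

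For (b), inequality (4) and Lemma 5(a) give
$$\|fK_ff\|_{n,k}\le C[f]_{1,4}\|f\|_{n,k}+C\mathbf 1_{n\ge2}[f]_{n,k}.$$
Combine this with (12) and Young's inequality.

For (c), write
$$q_\theta(f)-q_\theta(h)=L_fg+L_gh+E_{f,f}g+E_{g,f+h}h+gK_hh+fK_fg+fK_gh.$$
Pair with $g$ in $L^2_k$, and recall that $\int g=0$ and $k-1\le3$. By Lemmas 4 and 6, the first four terms give at most
$$-\lambda[g]_{0,k}^2+C(|g|_3+\theta^{1/2}|g|_k)[g]_{0,k}.$$
By Lemma 5, the last three give at most
$$C\|\langle v\rangle^2K_hh\|_\infty|g|_{k-1}^2+C|K_fg|_1|g|_{k-1}+C|K_gh|_0|g|_k\le C[h]_{1,3}|g|_3^2+C|g|_3[g]_{0,k}.$$
Young's inequality finishes the proof. ∎

**Lemma 8.** *Let $\varphi\in C_c^\infty$ or $\varphi(v)=v$. Then $\int q_\theta(f)\varphi=B_\theta(f,f)+T_\theta(f,f,f)$ with multilinear forms $B_\theta,T_\theta$. They are bounded, uniformly in $\theta\in[0,\pi/2]$, when any one argument is in $L^2_3$ and the others are in $H^1_3$. On Schwartz arguments they are continuous at $\theta=0$.*

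*Proof.* For $\theta>\pi/4$ use Lemma 3. For $0<\theta\le\pi/4$, the collision symmetries give the decomposition with
$$B_\theta(g,u)=\theta^{-2}\sum_\pm\iint gu_*(\varphi'-\varphi),\qquad T_\theta(g,h,u)=\theta^{-2}\sum_\pm\iint gh'u_*(\varphi'+\varphi'_*-\varphi-\varphi_*).$$
On Schwartz arguments these have limits as $\theta\to0$, which define $B_0$ and $T_0$. Taylor's formula gives $|B_\theta|\lesssim\mathfrak m(g)\mathfrak m(u)$.

The last factor in $T_\theta$ equals $\pm\theta\psi+O(\theta^2\langle v\rangle^2\langle v_*\rangle^2)$, where $\psi=v(\partial\varphi)_*-v_*\partial\varphi$. The error contributes $O(|g|_2|h|_0|u|_3)$. The main term is $\theta^{-1}(J(\theta)-J(-\theta))$, where
$$J(\theta)=\iint gh'u_*\psi,\qquad\partial J=-\iint g\,(\partial h)'\,u_*\,v'_*\psi .$$
The last integral is $O(|g|_2\|h\|_{1,0}|u|_3)$. After an integration by parts in $v$, it is also $O(\|g\|_{1,2}|h|_0|u|_3)$. ∎

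## 3. Local theory

The function $\Phi$ is increasing and concave, and $0\le\Phi(z)\le2\sqrt z$. Hence
$$|S(f)-S(h)|\le2\int|f-h|^{1/2}\lesssim|f-h|_3^{1/2}.\tag{13}$$

**Proposition 9.** *Let $\sigma$ be any kernel.*

*(a) Every solution conserves mass and energy.*

*(b) A nonzero datum $0\le f_0\in\mathcal S$ has a smooth solution, which continues as long as $\|f\|_{1,4}$ stays bounded. It satisfies $S(f(t))\ge S(f_0)$.*

*(c) Let $f_p$ be global smooth solutions of the same positive mass, bounded in $L^\infty(0,T;H^1_4)$ for every $T$, with $f_p(0)\to f_0$ in $L^2_4$. Then $f_p$ converges in each $C([0,T];L^2_4)$ to a solution. This is the only solution with datum $f_0$.*

*Proof.* (a) For $i=0,2$, the identity $\int v^iQ_\sigma(f)=0$ holds on $\mathcal S$. It extends by Proposition 7(a), since $v^i/\sum_{l\le3}v^{2l}\in H^1_3$.

(b) Replace $\sigma$ by its image under $\theta\mapsto\max(\theta,1/p)$, and $f_0$ by $f_0+p^{-1}e^{-v^2}$. By Lemma 3, equation (3) becomes an ordinary differential equation in each $H^n_k$ with $n\ge1$, $k\ge4$. The last estimate of that lemma shows that all these norms remain finite while $\|f\|_{1,4}$ is bounded. Here one argues by induction, first on $k$ with $n=0$, and then on $n$.

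On the nonnegative part of a ball of $H^1_4$, we have $Q_\sigma(f)+\Lambda f\ge0$ for some $\Lambda$ depending on $p$ and the ball. Picard iteration for $e^{\Lambda t}f$ thus gives $f\ge p^{-1}e^{-\Lambda t-v^2}$. Hence $\log(1+1/f)=O(\langle v\rangle^2)$, which justifies the usual symmetrization proving $\frac d{dt}S(f)\ge0$.

Proposition 7(b) with $(n,k)=(1,4)$ bounds $\sup_t\|f\|_{1,4}$ and $\int[f]^2_{1,4;\sigma}dt$ on an interval $[0,T]$. The bounds and $T$ depend only on $m$ and a bound for $\|f_0\|_{1,4}$. Gronwall's lemma and the same induction then bound every $\|f\|_{n,k}$ on $[0,T]$, independently of $p$. By Ascoli's theorem, a subsequence converges in $C([0,T];\mathcal S)$ to a smooth solution. The entropy inequality passes to the limit by (13). Iterating the construction proves (b).

(c) Proposition 7(b) bounds $\int_0^T[f_p]_{1,4;\sigma}^2dt$. Proposition 7(c) with $k=4$ and Gronwall's lemma show that $(f_p)$ is Cauchy. The limit $h$ is a solution by Lemma 8, and $\int_0^T[h]_{1,4;\sigma}^2dt<\infty$ by lower semicontinuity.

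Let $f$ be another solution with the same datum. Then $g=f-h$ is locally bounded in $H^1_3$, and $\partial_tg$ is locally bounded in $(H^1_3)^*$. So $\frac d{dt}|g|_3^2=2(\partial_tg,g)_{0,3}$. Proposition 7(c) with $k=3$ and Gronwall's lemma give $g=0$. ∎

Let $\mathcal D_R$ be the set of $0\le f\in\mathcal S$ with given mass $m$ and energy $m_2$, and with $\|f\|_{1,4}\le R$. Any nonzero $0\le f_0\in H^n_k$, with $n\ge1$ and $k\ge4$, is a limit in $H^n_k$ of elements of such a set with $R=\|f_0\|_{1,4}+1$. To see this, truncate and mollify, and then restore $m$ and $m_2$ by a rescaling $f\mapsto af(b\,\cdot)$.

## 4. The limit equation

**Lemma 10.** *Smooth solutions $h$ of (2) are global. For $n,k\ge1$,*
$$\sup_{t\ge0}\Big(\|h(t)\|_{n,k}^2+\int_t^{t+1}\|h\|_{n+1,k}^2\Big)\le C(n,k,m,m_2,\|h(0)\|_{n,k}).$$

*Proof.* Note that $A=m_2+\|vh\|_2^2$. With $u=\partial h$,
$$\tfrac12\tfrac d{dt}\|u\|_2^2=-A\|\partial u\|_2^2+\tfrac32m\|u\|_2^2-m\int(h^2+2vhu)\,\partial u.$$
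We have $\|vhu\|_2\le A^{1/2}\|u\|_\infty$. The Gagliardo–Nirenberg inequalities, with $\|h\|_1=m$, give
$$\|h^2\|_2^2\le m\|h\|_\infty^3\le C\|u\|_2^2,\qquad\|u\|_2^2+\|u\|_\infty^2\le\epsilon\|\partial u\|_2^2+C_\epsilon.$$
Hence $\frac d{dt}\|u\|_2^2\le C-\|u\|_2^2$. So $\|h\|_\infty$ and $A$ are bounded uniformly in time.

Let $W=\langle v\rangle^{2k}$. Integration by parts gives
$$\tfrac d{dt}\int Wh^2\le A\int(\partial^2W)h^2+m\int(W-v\partial W)h^2+\tfrac{2m}3\int(W-2v\partial W)h^3.$$
As $|v|\to\infty$, $v\partial W/W\to2k$ and $\partial^2W/W\to0$. The right side is therefore at most $C-\frac m2\int Wh^2$, and $|h|_k$ is bounded.

Suppose now that $\|h\|_{n-1,k}$ is bounded. We have
$$\tfrac d{dt}\int W(\partial^nh)^2+m_2\int W(\partial^{n+1}h)^2\le C\|h\|_{n,k}^2+C|\partial^n(vh^2)|_k^2,$$
$$|\partial^n(vh^2)|_k\lesssim\|h\|_{n-1,1}\max_{j\le n}\|\langle v\rangle^k\partial^jh\|_\infty.$$
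By interpolation, the right side of the first line is at most $\epsilon|\partial^{n+1}h|_k^2+C_\epsilon$, and $\|h\|_{n+1,k}\lesssim|\partial^{n+1}h|_k+|h|_k$. This closes an induction on $n$. Global existence follows from Proposition 9(b). ∎

**Lemma 11.** *If $\mathcal D_R\neq\emptyset$, there is a unique $\mu=(e^{a+bv^2}-1)^{-1}$, $a,b>0$, with mass $m$ and energy $m_2$. Solutions of (2) satisfy $|h(t)-\mu|_3\to0$, uniformly for $h(0)\in\mathcal D_R$.*

*Proof.* Any such $\mu$ has $(\partial\Phi)(\mu)=a+bv^2$. By strict concavity it is the unique maximizer of $S$ with the given mass and energy.

Put $J=A\,\partial h+mvh(1+h)$. The entropy identity (compare [2]) is
$$S(h(t_2))-S(h(t_1))=\int_{t_1}^{t_2}\Big(A\int_{h>0}\frac{(\partial h)^2}{h(1+h)}-m^2\Big)dt=\int_{t_1}^{t_2}\!\!\int_{h>0}\frac{J^2}{Ah(1+h)}.$$
To justify it, differentiate $\int[\Phi(h+\epsilon)-\Phi(\epsilon)]$ and let $\epsilon\downarrow0$, using monotone and dominated convergence. Since $J=0$ where $h=0$, Lemma 10 gives $\int_0^\infty\|J\|_2^2\,dt\le C(m,m_2,R)$.

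Take solutions $h_p$ with data in $\mathcal D_R$, and times $t_p\to\infty$. There are $s_p\le t_p$ with $\|J_p(s_p)\|_2\to0$. A subsequence of $h_p(s_p)$ converges in $L^2_3$, uniformly, and weakly in $H^1_4$. The limit $\mu$ has mass $m$ and energy $m_2$, and solves
$$A(\mu)\,\partial\mu=-mv\mu(1+\mu).\tag{14}$$
Hence $\mu$ has the stated form. Since $S(h_p(t_p))\ge S(h_p(s_p))\to S(\mu)$, every $L^2_3$ limit point of the precompact sequence $h_p(t_p)$ maximizes $S$. It therefore equals $\mu$. ∎

For the rest of this section, $A=A(\mu)$ and $N=\mu(1+\mu)$. By (14), $\partial N=-(m/A)v(1+2\mu)N$. The linearization of (2) at $\mu$, on functions of zero mass, is therefore
$$\partial_tg=\mathcal Lg+\alpha(t)\,\partial^2\mu,\qquad\mathcal Lg=A\,\partial\big(N\partial(g/N)\big),\qquad\alpha=\int v^2(1+2\mu)g.\tag{15}$$

**Lemma 12.** *Let $g:(-\infty,0]\to L^2_4$ be a bounded, weakly continuous distributional solution of (15), with $\int g=\int v^2g=0$. Then $g=0$.*

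*Proof.* The operator $\mathcal L$ is a linear Fokker–Planck operator whose drift is a linear function plus a Schwartz function. Its semigroup contracts $L^1$, and the dual semigroup preserves $\mathcal S$. Testing against the dual semigroup gives
$$g(t)=e^{T\mathcal L}g(t-T)+\int_0^T\alpha(t-s)\,e^{s\mathcal L}\partial^2\mu\,ds.$$

Since $N$ is comparable to a Gaussian, $N\,dv$ satisfies a Poincaré inequality. So $\mathcal L$, which is self-adjoint on $\mathcal H=L^2(dv/N)$, has a spectral gap on functions of zero mass.

For any $\epsilon>0$, we can write $g(t-T)$ as a function of zero mass with $\mathcal H$ norm at most $C_\epsilon$, plus a function with $L^1$ norm at most $\epsilon$. To do so, truncate in $v$ and subtract a multiple of $N$. Thus the first term tends to $0$ in $L^1$ as $T\to\infty$. The integral is bounded in $\mathcal H$, so $g$ is a bounded mild solution in $\mathcal H$.

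Put $u=g/N$. Integration by parts and $\int Nu=0$ give
$$\int u\,\partial^2\mu=\frac mA\int vN\partial u,\qquad\alpha=\frac Am\int vN\partial u.$$
Let $\rho=A^{-1}\int vN\partial u$. Since $A=\int v^2N$, the energy identity in $\mathcal H$ reads
$$\tfrac12\tfrac d{dt}\int Nu^2=-A\int N(\partial u)^2+\Big(\int vN\partial u\Big)^2=-A\int N(\partial u-\rho v)^2\le-\lambda\int Nu^2 .$$
The last step applies the Poincaré inequality to $u-\rho v^2/2$, and uses that $u$ is orthogonal to $1$ and $v^2$ in $L^2(N\,dv)$. Since $\int Nu^2$ is bounded on $(-\infty,0]$, it vanishes. ∎

## 5. Proof of Theorem 1

By Lemma 10, choose $R_1\ge R$ such that $\|h(t)\|_{1,4}\le R_1$ for all solutions of (2) starting in $\mathcal D_R$. Chebyshev's inequality gives
$$\int\omega_\theta(\xi)^2d\sigma\ge L^2(1-L^2\kappa)\qquad\text{for }|\xi|\ge L.\tag{16}$$

**Proposition 13.** *There are $\eta,\gamma,C_1>0$, depending only on $m,m_2,R$, with the following property. Let $f$ and $h$ be the smooth solutions of (3) and (2) with data in $\mathcal D_R$. Put*
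$$r=Q_\sigma(h)-q_0(h),\qquad\epsilon=|f(0)-h(0)|_4+\sup_{t\ge0}|r(t)|_4.$$
*If $\kappa\le\eta$ and $\epsilon\le\eta$, then $f$ is global, and*
$$\|f(t)\|_{1,4}\le2R_1,\qquad|f(t)-h(t)|_4\le C_1\epsilon\qquad(t\ge0).$$
*If moreover $h\equiv\mu$, then $|f(t)-\mu|_4\le C_1\epsilon e^{-\gamma t}$.*

*Proof. Step 1: conditional stability.* We claim that there is $\eta_1\in(0,1)$ with the following property. Suppose that $\kappa\le\eta_1$ and $0\le\gamma\le\eta_1$, and that $\|f\|_{1,4}\le2R_1$ and $|f-h|_4\le\eta_1$ on $[0,T]$. Then
$$\sup_{[0,T]}e^{\gamma t}|f-h|_4\le\eta_1^{-1}\Big(|f(0)-h(0)|_4+\sup_{[0,T]}e^{\gamma t}|r|_4\Big).\tag{17}$$

Otherwise, take counterexamples with $\eta_1=1/p$. Let $\rho_p$ be the left side of (17), attained at time $t_p$, and put $g_p=e^{\gamma_pt}(f_p-h_p)/\rho_p$. Then $|g_p|_4\le1=|g_p(t_p)|_4$. The initial value $g_p(0)$ and the forcing $e^{\gamma_pt}r_p/\rho_p$ are at most $1/p$ in $L^2_4$. Proposition 7(c) gives, uniformly on $[0,t_p]$,
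$$\tfrac d{dt}|g_p|_4^2+\lambda[g_p]_{0,4;\sigma_p}^2\le a_p(t)|g_p|_3^2+o(1),\qquad a_p=C(1+\|h_p\|_{2,4}).\tag{18}$$
By Lemma 10, $a_p$ is uniformly bounded in $L^2$ on intervals of length one. If a subsequence of $t_p$ were bounded, Gronwall's lemma would give $|g_p(t_p)|_4\to0$ along it. Hence $t_p\to\infty$.

Translate time so that $t_p$ becomes $0$. By Lemma 11, $h_p(t)$ and $f_p(t)$ tend to $\mu$ in $L^2_3$ for each $t\le0$. For $\varphi\in C_c^\infty$, multilinearity and Lemma 8 give
$$\tfrac d{dt}\int g_p\varphi=\Lambda_{p,t}(g_p)+o(1),\tag{19}$$
where the linear forms $\Lambda_{p,t}$ are uniformly bounded on $L^2_3$. By Ascoli's theorem, along a subsequence, $g_p(t)\rightharpoonup g(t)$ in $L^2_4$ for every $t\le0$. The limit is bounded and weakly continuous, and has zero mass and energy.

The Fourier transforms of $g_p(t)$ converge pointwise and boundedly. By (16) and (18), for each $T$ and $L$,
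$$\limsup_p\int_{-T}^0\int_{|\xi|>L}|\hat g_p|^2\,d\xi\,dt\le C_TL^{-2}.$$
So $g_p\to g$ in $L^2(-T,0;L^2)$, and by interpolation in $L^2(-T,0;L^2_3)$.

The form $\Lambda_{p,t}(u)$ is a $\sigma_p$-average of terms $B_\theta$ and $T_\theta$, with $u$ in one slot and $f_p$ or $h_p$ in the others. For $u\in\mathcal S$, Lemma 8 lets us replace $f_p$ and $h_p$ by $\mu$, one slot at a time, with error $o(1)$. Since $\sigma_p$ concentrates at $0$, $\Lambda_{p,t}(u)$ converges to the derivative of $f\mapsto\int q_0(f)\varphi$ at $\mu$ in the direction $u$. By uniform boundedness, this holds for all $u\in L^2_3$.

We can therefore pass to the limit in (19), and $g$ solves (15). Lemma 12 gives $g=0$. Integrating (18) over $[-1,0]$ now yields
$$1\le e^{-\lambda}+\int_{-1}^0a_p|g_p|_3^2\,dt+o(1)=e^{-\lambda}+o(1).$$
This contradiction proves (17).

*Step 2: closing the bounds.* While $\|f\|_{1,4}\le2R_1$, Proposition 7(b) gives
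$$\tfrac d{dt}\|f\|_{1,4}^2\le C_2-\lambda[f]_{1,4;\sigma}^2.$$
Fix $L\ge1$ with $\lambda L^2R_1^2>8C_2$, and take $\eta<\eta_1^2$ with $L^2\eta\le1/2$.

Suppose there is a first time $T$ at which $|f-h|_4=\eta_1$ or $\|f\|_{1,4}=2R_1$. By (17), $|f-h|_4\le\eta/\eta_1<\eta_1$ at that time. So the second alternative holds.

Consider the vector $(v^i\partial^jf(T))_{i\le4,\,j\le1}$, whose $L^2$ norm is $2R_1$. Its part with frequencies $|\xi|\le L$ has norm at most $R_1+CL\eta/\eta_1$, which is at most $3R_1/2$ if $\eta$ is small. The remaining part thus has norm at least $R_1/2$. By (16), $[f(T)]_{1,4;\sigma}^2\ge L^2R_1^2/8$. Hence $\frac d{dt}\|f\|_{1,4}^2<0$ at $T$, which contradicts the choice of $T$.

So $f$ is global and (17) holds for every $T$. Taking $\gamma=0$ gives the first claim. If $h\equiv\mu$, then $r=0$ because $\mathcal C_\theta(\mu)=0$, and we take $\gamma=\eta_1$. ∎

**Consistency.** For $h\in\mathcal S$, Taylor's formula gives
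$$|q_\theta(h)-q_0(h)|_4\le\frac{\theta^2}{12}\sup_\vartheta|\partial_\vartheta^4\mathcal C_\vartheta(h)|_4,\qquad\partial_\vartheta^4\mathcal C_\vartheta(h)=\int\big[G(D^4F)'-F(D^4G)'\big]dv_*,$$
with $F$ and $G$ formed from $h$. Let $w=(1+v^2+v_*^2)^{1/2}$, which is invariant under collisions. We have $|\int\Psi\,dv_*|_4\lesssim\|w^5\Psi\|_2$ for any $\Psi$. Also $\|w^5D^4F\|_2+\|w^9F\|_2\lesssim\|h\|_{4,9}^2$ and $|D^4G|\lesssim w^4\|h\|_{H^5}$. Therefore
$$|Q_\sigma(h)-q_0(h)|_4\le C\kappa\,(1+\|h\|_{5,9})^3.\tag{20}$$

**Proof of (a).** Choose $f_0^p\in\mathcal D_R$ with $f_0^p\to f_0$ in $H^1_4$. Let $f_\sigma^p$ and $h^p$ be the smooth solutions of (3) and (2) with these data. By Lemma 10 and (20), the residual $r$ of $h^j$ satisfies $\sup_t|r|_4\le C^{(j)}\kappa$.

Let $\eta,C_1,R_1$ be the constants for $R$. Let $\tilde\eta,\gamma$ be the constants of Proposition 13 for the radius $2R_1+\|\mu\|_{1,4}$. Fix $j$ large, and then $\kappa_0\le\min(\eta,\tilde\eta)$ small, so that
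$$\sup_{p\ge j}|f_0^p-f_0^j|_4+C^{(j)}\kappa_0\le\min\{\eta,\ \tilde\eta/(2C_1)\}.$$
Apply Proposition 13 to $f_\sigma^p$ and $h^j$. For $p\ge j$ and $\kappa\le\kappa_0$, the solution $f_\sigma^p$ is global, is bounded by $2R_1$ in $H^1_4$, and stays within $\tilde\eta/2$ of $h^j$ in $L^2_4$. Proposition 9(c) gives the unique solution $f_\sigma=\lim_pf_\sigma^p$.

By Lemmas 10 and 11 and interpolation, $h^j(t)\to\mu$ in $L^2_4$. So $|f_\sigma^p(T)-\mu|_4\le\tilde\eta$ for some $T$ independent of $p$ and $\sigma$. Applying Proposition 13 from time $T$, with $h\equiv\mu$, gives the exponential decay.

**Proof of (b).** For each large $j$ and all sufficiently small $\kappa$, Proposition 13 gives
$$\sup_t|f_\sigma-h^j|_4\le C_1\big(|f_0-f_0^j|_4+C^{(j)}\kappa\big).$$
This also holds for $f_{\rm FP}$, with $\kappa=0$. Let $\kappa\to0$ and then $j\to\infty$. The weighted uniform convergence follows from (4) and the $H^1_4$ bound.

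**Proof of (c).** Choose $f_0^p\to f_0$ in $H^5_9$. Then $C^{(p)}$ is bounded. After decreasing $\kappa_0$, apply Proposition 13 to $f_\sigma^p$ and $h^p$, and let $p\to\infty$.

**Proof of (d).** Take $f_0=ae^{-(v-1)^2}$ with $a>0$ small, and let $h=f_{\rm FP}$. The function
$$\Theta(\theta,t)=\theta^{-2}\int v\,\big(q_\theta(h(t))-q_0(h(t))\big)\,dv$$
extends continuously to $[0,\pi/2]\times[0,1]$. At $t=0$ its quadratic part is
$$\frac{2\cos\theta-2+\theta^2}{\theta^4}\int f_0\int vf_0\ \ge\ \frac{\pi a^2}{15},$$
and its cubic part is $O(a^3)$ uniformly in $\theta$. So for small $a$ there are $c_0,t_0>0$ with $\Theta\ge c_0$ on $[0,\pi/2]\times[0,t_0]$. By Lemma 8,
$$c_0t_0\kappa\le\int_0^{t_0}\!\!\int vr=\int v(f_\sigma-h)(t_0)-\int_0^{t_0}\!\!\int v\big(Q_\sigma(f_\sigma)-Q_\sigma(h)\big)\le C\sup_t|f_\sigma-h|_4.$$
This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

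**Proposition 14.** *Assume (P). Let $0\le f\in\mathcal S$ have mass $m$, energy $m_2$ and entropy $S(f)\ge S_0>0$. There are $M_0,c_0>0$, depending only on $\beta,m,m_2,S_0$, such that if $f(v)=M=\|f\|_\infty\ge M_0$, then*
$$Q_\sigma(f)(v)\le-c_0M^{1+\nu}.$$

*Proof.* All constants depend only on $\beta,m,m_2,S_0$, and $M$ is large. Using a smooth even cutoff, write $\beta=\beta_0+\beta_1$ with $\beta_1\ge0$ integrable and $\beta_0\ge0$ supported in $|\theta|\le\theta_0\le1/5$. We can arrange that
$$\beta_0+|\theta\,\partial\beta_0|\lesssim|\theta|^{-1-\nu},\qquad\beta_0\gtrsim|\theta|^{-1-\nu}\quad\text{for }|\theta|\le\theta_0/2.$$
The part $\beta_1$ contributes at most $CM^2$, because $\int f'f'_*\,dv_*\le\sqrt2\,mM$.

The collision integrand equals $(f'-f)f'_*(1+f_*)+f(1+f')(f'_*-f_*)$. Also $\int(f'_*-f_*)\,dv_*=m(\sec\theta-1)$. With $u=M-f\ge0$, we obtain
$$Q_\sigma(f)(v)\le-\mathcal G_1-\mathcal G_2+\mathcal B+CM^2,\tag{21}$$
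where, integrating in $d\theta\,dv_*$,
$$\mathcal G_1=\iint\beta_0u'f'_*,\qquad\mathcal G_2=\iint\beta_0u'f_*f'_*,\qquad\mathcal B=M\iint\beta_0u'(f_*-f'_*).$$
These integrals converge absolutely, since $u$ vanishes to second order at $v$.

Put $z=v'-v$ and $\Delta=v'^2-v^2=z(2v+z)$. By (8) and the collision rule,
$$\tan\frac\theta2=-\frac z{v_*+v'_*},\qquad v_*^2-v_*'^2=\Delta,\qquad d\theta\,dv_*=\frac{dz\,dv_*}{|v'_*|}=\frac{dz\,dv'_*}{|v_*|}.\tag{22}$$

*Step 1: the width of the peak.* The mean of $u$ over $I=[v-d,v+d]$ tends to $0$ as $d\to0$ and to $M$ as $d\to\infty$. Choose $d>0$ with $\int_Iu=Md/10$. Then $\int_If\ge Md$, so
$$Md\le m,\qquad Md\langle v\rangle^2\lesssim1.$$
Put $\Gamma=\int_{|z|<d}u(v+z)|z|^{-1-\nu}dz$. Then
$$\Gamma\ge Md^{-\nu}/10\gtrsim M^{1+\nu}.\tag{23}$$

*Step 2: $\mathcal G_1\gtrsim\Gamma$.* We have $S_0\le2\int\sqrt f$. By Cauchy–Schwarz, the regions $|w|<\rho$ and $|w|>1/\rho$ contribute $O(\sqrt\rho)$ to this integral. Hence $\int_{\rho<|w|<1/\rho}f\gtrsim1$ for a fixed small $\rho$.

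Fix $v'_*=w$ in this set. Then $z=(v-w\sin\theta)\sec\theta-v$. For $|\theta|\le\min(\rho,\theta_0)/(2\langle v\rangle)$,
$$|dz/d\theta|=|v\sin\theta-w|\sec^2\theta\asymp1.$$
So $|z|\asymp|\theta|$ on this interval. Its image contains $[-d,d]$, because $d\lesssim M^{-1}\langle v\rangle^{-2}$. Integrating first in $\theta$ and then in $w$ proves the claim.

*Step 3: the peak strengthens its own diffusion.* We show that
$$\mathcal G_1+\mathcal G_2\gtrsim(1+M^2d|v|^\nu)\,\Gamma.\tag{24}$$
Fix a large constant $\Lambda$. If $|v|\le\Lambda d$, then $M^2d|v|^\nu\lesssim M^2d^{1+\nu}\lesssim1$, and Step 2 suffices.

Suppose $|v|>\Lambda d$. For $|z|<d$ and $v_*\in I$, take the root $v'_*$ of $v_*'^2=v_*^2-\Delta$ that has the sign of $v$. If $\Lambda$ is large, then:

- $|\theta|\asymp|z/v|$ and $|\theta|\le\theta_0/2$;
- $|v'_*|\asymp|v|$ and $|dv_*/dv'_*|\le2$;
- $v'_*-v_*$ has the sign of $-z$ and modulus at most $1.1\,d$.

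So the set $I_z=\{v_*\in I:v'_*\in I\}$ has length at least $0.9\,d$. Since $f_*f'_*\ge M^2-Mu_*-Mu'_*$,
$$\int_{I_z}f_*f'_*\,dv_*\ge(0.9-0.1-0.2)M^2d.$$
By (22), $\mathcal G_2\gtrsim M^2d|v|^\nu\Gamma$. This proves (24).

*Step 4: the term $\mathcal B$.* For $a\in\mathbb R$ define
$$\Psi(z,w,a)=\sum_{\zeta\in\mathbb R:\ \zeta^2=w^2-a}\frac1{|\zeta|}\,\beta_0\Big(2\arctan\frac z{w+\zeta}\Big).$$
Use (22), with $w=v_*$ in the first term of $\mathcal B$ and $w=v'_*$ in the second. This gives
$$\mathcal B=M\int f(w)\,b(w)\,dw,\qquad b(w)=\int u(v+z)\big[\Psi(z,w,\Delta)-\Psi(z,w,-\Delta)\big]dz.$$
We claim that, uniformly in $w\ne0$,
$$b(w)\le C|vd|^{\nu/2}\Gamma+CM.\tag{25}$$
We will use the following bound, obtained by splitting at $|z|=d$ and applying (23):
$$\int u(v+z)|z|^{-1-\nu}|vz|^{\nu/2}dz\le|vd|^{\nu/2}\Gamma+CM|v|^{\nu/2}d^{-\nu/2}\lesssim|vd|^{\nu/2}\Gamma.\tag{26}$$

*The region $|\Delta|\le w^2/2$.* Here $|\zeta|\asymp|w|$, and the support of $\beta_0$ forces $|z|\le|w|$. For $a=\pm\Delta$, the two roots with the sign of $w$ differ by $O(|\Delta/w|)$. Between them, the $\zeta$-derivative of the summand is $O(|z|^{-1-\nu}|w|^{\nu-1})$. The two roots of the opposite sign satisfy $|w+\zeta|\le|\Delta/w|$, and we bound their terms separately. Altogether,
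$$|\Psi(z,w,\Delta)-\Psi(z,w,-\Delta)|\lesssim|z|^{-1-\nu}|w|^{\nu-2}|\Delta|.$$
For $|z|\le|v|$, we have $|w|^{\nu-2}|\Delta|\le|\Delta|^{\nu/2}\lesssim|vz|^{\nu/2}$, so (26) applies. For $|z|>|v|$, we have $|\Delta|\le3z^2$, and the contribution is at most
$$CM|w|^{\nu-2}\int_{|z|\le|w|}|z|^{1-\nu}dz\lesssim M.$$

*The region $|\Delta|>w^2/2$.* Discard the nonpositive term $-\Psi(z,w,-\Delta)$. In the remaining term, $|w+\zeta|^2\le10|\Delta|$. The support condition gives $z^2\le10\tan^2(\theta_0/2)|\Delta|$, and hence $|z|\le|v|/2$. Thus $|\Delta|\asymp|vz|$, and
$$\Psi(z,w,\Delta)\lesssim|z|^{-1-\nu}|vz|^{(1+\nu)/2}(w^2-\Delta)^{-1/2}\,\mathbf 1_{\Delta<w^2}.$$
The part where $\Delta<0$ is covered by (26).

There remains the set $Z=\{z:|z|\le|v|/2,\ w^2/2<\Delta<w^2\}$. On it, $|z|\asymp z_0:=w^2/|v|$ and $|d\Delta/dz|\ge|v|$. For every $\epsilon>0$,
$$\int_Z\frac{u(v+z)}{\sqrt{w^2-\Delta}}\,dz\le\epsilon^{-1/2}\int_Zu(v+z)\,dz+\frac{2M\epsilon^{1/2}}{|v|}.$$
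By (23), $\int_{\mathbb R}u(v+z)|z|^{-1-\nu}dz\lesssim\Gamma$, so $\int_Zu(v+z)\,dz\lesssim z_0^{1+\nu}\Gamma$. Optimizing in $\epsilon$, the contribution of $Z$ to $b(w)$ is at most
$$C\Big(\frac{|v|}{z_0}\Big)^{(1+\nu)/2}\Big(\frac{Mz_0^{1+\nu}\Gamma}{|v|}\Big)^{1/2}=C|v|^{\nu/2}(M\Gamma)^{1/2}\lesssim|vd|^{\nu/2}\Gamma.$$
The last step uses (23) again. This proves (25).

*Step 5: conclusion.* By (25) and the arithmetic–geometric mean inequality,
$$\mathcal B\le CM|vd|^{\nu/2}\Gamma+CM^2\le Cd^{(\nu-1)/2}(1+M^2d|v|^\nu)\Gamma+CM^2.$$
Since $\nu>1$ and $d\le m/M$, the first term is absorbed by (24) when $M$ is large. By (23), so is $CM^2$. Now (21) proves the proposition. ∎

**Completion of the proof.** Let $f$ be a smooth solution and put $M(t)=\|f(t)\|_\infty$. This function is locally Lipschitz. For almost every $t$, its derivative equals $Q_\sigma(f)$ at a maximum point. Propositions 9 and 14 give $dM/dt\le-c_0M^{1+\nu}$ wherever $M\ge M_0$. This yields the $L^\infty$ bound of Theorem 2. In particular, $|f|_1^2\le M(m+m_2)$ is bounded.

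It remains to bound $\|f\|_{1,4}$ on finite time intervals. Under (P),
$$[f]_{n,k;\sigma}^2\asymp\sum_{i\le k}\|v^if\|_{H^{n+\nu/2}}^2.$$
Put $\mathcal K=\int_0^{\pi/4}K_ff\,d\sigma$. By Lemma 5(c), $\|\mathcal K\|_{n,k}\lesssim[f]_{n,k+1;\sigma}$ for $k\le2$. By (12),
$$\tfrac12\tfrac d{dt}\|f\|_{n,k}^2+\lambda[f]_{n,k;\sigma}^2\le C\Pi_n\|f\|_{n,k}^2+(f\mathcal K,f)_{n,k}.\tag{27}$$

First take $n=0$ and $k=2,3,4$ in turn, so that $|f|_{k-1}$ is already bounded. Since $\nu/2>1/2$, we have $\|\langle v\rangle^kf\|_\infty\le\epsilon[f]_{0,k;\sigma}+C_\epsilon|f|_k$. Therefore
$$|(f\mathcal K,f)_{0,k}|\le C|f|_{k-1}\|\langle v\rangle^kf\|_\infty|\mathcal K|_1\le\tfrac\lambda2[f]_{0,k;\sigma}^2+C|f|_k^2.$$
Gronwall's lemma bounds $|f|_4$ on finite intervals.

Next take $(n,k)=(1,4)$, and put $X=(1+[f]_{1,4;\sigma})^{2/(2+\nu)}$. Interpolation with the bound on $|f|_4$ gives
$$\|f\|_{1,4}\lesssim X,\qquad\|\langle v\rangle^4f\|_\infty\lesssim X^{1/2},\qquad\|\mathcal K\|_2\lesssim X^{\nu/2},\qquad\|\mathcal K\|_{H^1}\lesssim X^{1+\nu/2}.$$
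By (4), the right side of (27) is $O(X^3+X^{(5+\nu)/2})$. Both exponents are smaller than $2+\nu$, because $\nu>1$. The dissipation therefore absorbs these terms up to a constant. Thus $\|f\|_{1,4}$ is bounded on $[0,T]$ in terms of $T$, $\beta$, $m$, $m_2$, $S_0$ and $\|f_0\|_{1,4}$.

By Proposition 9(b), smooth solutions are global. For $f_0\in H^1_4$, approximate by data in $\mathcal D_R$. Their entropies converge to $S(f_0)>0$ by (13), so all the bounds above are uniform. Proposition 9(c) gives the unique global solution, and the $L^\infty$ bound passes to the limit. ∎
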